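\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A trichotomy for stable, unsuperstable theories in languages of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathfrak C}
\def\Rinfty{{\bf R}^\infty}
\def\tp{{\rm tp}}
\def\stp{{\rm stp}}
\def\acl{{\rm acl}}
\def\dcl{{\rm dcl}}
\def\Cb{{\rm Cb}}
\def\U{{\rm U}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\dep}[1]{\mathrel{\not\downarrow_{#1}}}
\newcommand{\dm}[1]{\mathrel{\rhd_{#1}}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
A stable, unsuperstable theory in a language of any cardinality has the
dimensional order property, is deep, or has a directed family of definable
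abelian groups witnessing its unsuperstability. For countable languages this
is due to Laskowski and Shelah. The proof rests on a study of `critical'
types, which are not finitely based although their forking extensions are.
\end{abstract}

\section{Introduction}

A stable theory is unsuperstable when it has an infinite forking chain. The
familiar sources of such chains are cross-cutting equivalence relations,
nested equivalence relations, and descending chains of subgroups. Laskowski and
Shelah \cite[Theorem~4.3]{LS2} showed that in a countable language these three
examples are representative. Such a theory has the Dimensional Order Property
(DOP), or is deep, or has a descending $\omega$-sequence of definable abelian
groups, each of infinite index in its predecessor, whose intersection is
connected and has a regular generic type. Moreover, that type is foreign to the
ideal $\Rinfty$ of superstable formulas and is minimal with respect to it.

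Countability enters their proof twice. It is used to pass from NDOP and
shallowness to the continuity property NDIDIP \cite[Corollary~1.12]{LS1}, and
it is used to build a regular type by minimizing local ranks in $\omega$ steps.
Neither step survives in larger languages. Example~\ref{didip} is a shallow
theory with NDOP in which NDIDIP fails, and Example~\ref{module} is a module
for which the statement quoted above is false. Nevertheless, we prove that the
trichotomy holds in every language once its third alternative is read as follows.

\begin{Definition}\label{witness}
A {\em directed abelian witness to unsuperstability\/} is a downward directed
family $\{H_i:i\in I\}$ of definable subgroups of a definable abelian group
such that each $H_i$ contains some $H_j$ with infinite index, and
$H=\bigcap_iH_i$ is connected and has U-rank $\omega^\alpha\cdot n$ for some
ordinal $\alpha$ and some $0<n<\omega$.
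\end{Definition}

This is Theorem~\ref{main}, which also shows that the generic type of $H$ is
foreign to $\Rinfty$ and identifies its rank. The generic type has weight at
most $n$, and it is regular if $n=1$. We obtain $n=1$ for one-based theories
and for countable ones. In the countable case we recover the whole of
\cite[Theorem~4.3]{LS2}, without using \cite{LS1}. For other theories we obtain
only finite weight, and we have not been able to decide whether a regular
generic type can always be found.

Most of the paper concerns {\em critical types}. A critical type either yields
a group (Section~\ref{groups}) or yields DOP or deepness
(Section~\ref{depth}). The second argument replaces NDIDIP and is the main new
ingredient. The choice of a critical type imitates Cohen's use of a maximal
non-finitely generated ideal \cite{Co}. Obtaining a group from types that are
almost orthogonal but not orthogonal is due to Hrushovski \cite{Hr1,Hr2}, and
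it is also the method of \cite{LS2}. The rank computations follow Lascar
\cite{La} and Berline and Lascar \cite{BL}. Earlier work on NDOP for
unsuperstable theories in arbitrary languages includes the structure theorem
of Hart, Pillay and Starchenko \cite{HPS} for the one-based case.

We follow the notation of \cite{Pi} and \cite{Sh}. A set is {\em small\/} if it
has fewer than $\kappa_r(T)$ elements. The terms a-saturated, a-prime and
a-atomic refer to ${\bf F}^a_{\kappa_r(T)}$, and $M[X]$ is an a-prime model
over $M\cup X$. We write $X\dm{E}Y$ if $Z\ind{E}X$ implies $Z\ind{E}Y$ for all
$Z$. The theory has {\em NDOP\/} if, whenever $M\subseteq N^0,N^1$ are
a-saturated and $N^0\ind{M}N^1$, every nonalgebraic type over an a-prime model
over $N^0N^1$ is nonorthogonal to $N^0$ or to $N^1$. It is {\em deep\/} if
there are a-saturated models $M_n$ and elements $c_n\notin M_n$ with
$M_{n+1}=M_n[c_n]$ and $\tp(M_{n+2}/M_{n+1})\perp M_n$ for all $n\in\omega$,
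and {\em shallow\/} otherwise. A formula is {\em superstable\/} if it has
ordinal $R^\infty$-rank; equivalently, every complete type containing it has
ordinal U-rank. A type is {\em foreign to $\Rinfty$\/} if it is orthogonal to
every type containing a superstable formula.

We use Lascar's inequalities and the following standard facts
(see \cite[Chapters 1, 7 and 8]{Pi} and \cite[Chapters IV, V and X]{Sh}).
\begin{itemize}
\item[(F1)] If $M$ is a-saturated and $Y$ is a-atomic over $MX$, for instance
if $Y\subseteq M[X]$, then $X\dm{M}XY$. If $E\subseteq F$ and $XY\ind{E}F$,
then $X\dm{E}Y$ if and only if $X\dm{F}Y$.
\item[(F2)] If $M\subseteq N$ are a-saturated, then $\tp(X/N)\perp M$ if and
only if $N\dm{M}NX$.
\item[(F3)] Let $p$ be a strong type over $X$. If $p\perp E$ and $Y\ind{E}X$,
then $p\perp EY$. If an automorphism $\sigma$ fixes $\acl(E)$ and
$\sigma X\ind{E}X$, then $p\perp E$ if and only if $p\perp\sigma p$.
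\item[(F4)] Stationary types of U-rank $\omega^\alpha$ are regular. Two
stationary types that are nonorthogonal to the same regular type are
nonorthogonal.
\item[(F5)] Let $E=\acl(E)$ and let $\Sigma$ be an $E$-invariant family of
partial types. If $\tp(a/E)$ is nonorthogonal to an extension of a member of
$\Sigma$, then $\tp(d/E)$ is $\Sigma$-internal for some
$d\in\dcl(Ea)\setminus E$. When $\Sigma=\Rinfty$, this type contains a
superstable formula \cite[Proposition~2.6]{LS2}.
\end{itemize}

{\bf From now on $T=T^{\rm eq}$ is complete, stable and unsuperstable, and its
language is arbitrary.} We work in a large saturated model $\C$ and regard
finite tuples as elements.

\section{Critical types}

\begin{Definition}
A type $\tp(a/B)$ is {\em finitely based\/} if it does not fork over some
finite subset of $B$. A strong type $p=\stp(a/A)$ is {\em critical\/} if $A$
is a small subset of $\Cb(p)$, $\tp(a/A)$ is not finitely based, and every
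forking extension of $\tp(a/A)$ is finitely based.
\end{Definition}

Algebraic types, and more generally types containing a superstable formula, are
finitely based. A type of ordinal U-rank need not be. Let $\rho(T)$ be the
least U-rank of a type that is not finitely based.

\begin{Lemma}\label{exist}
Every critical type has ordinal U-rank, and there is a critical type of U-rank
$\rho(T)$.
\end{Lemma}

\begin{proof}
A type of U-rank $\infty$ begins an infinite forking chain, whose union is a
forking extension that is not finitely based. So a type has ordinal U-rank if
all of its forking extensions are finitely based.

If no member of a chain of types is finitely based, then neither is the union.
Since $T$ is unsuperstable and has no forking chain of length $|T|^+$, some
type is not finitely based while all of its forking extensions are. Thus
$\rho(T)<\infty$. Choose $\tp(a/B)$ of rank $\rho(T)$ and not finitely based,
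and a small $A\subseteq\Cb(\stp(a/B))$ with $a\ind{A}B$. As
$A\subseteq\acl(B)$, the type $\tp(a/A)$ is not finitely based. Its forking
extensions have smaller rank, so $\stp(a/A)$ is critical.
\end{proof}

Until the end of Section~\ref{depth}, fix a critical type $p$ over $A$.

\begin{Definition}
A set $B$ is {\em thin\/} (for $A$) if there is no finite $e\subseteq A$ with
$A\subseteq\acl(Be)$.
\end{Definition}

The empty set is thin. If $B$ is thin and $B'\ind{B}A$, then $BB'$ is thin.

\begin{Lemma}\label{thin}
Let $B$ be thin and let $a$ realize $p|AB$. If $d$ is an element and
$d\ind{Be}A$ for some finite $e\subseteq A$, then $a\ind{AB}d$. Consequently
$p$ is foreign to $\Rinfty$.
\end{Lemma}

\begin{proof}
If $a\dep{AB}d$, then $\tp(a/ABd)$ is finitely based, so after enlarging $e$ we
have $a\ind{Bed}A$. Then $ad\ind{Be}A$, whence
$A\subseteq\Cb(p)\subseteq\acl(Be)$. This contradicts thinness.

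If $p$ were not foreign to $\Rinfty$, (F5) would give
$d\in\acl(Aa)\setminus\acl(A)$ with $\tp(d/A)$ finitely based. This contradicts
the first assertion for $B=\emptyset$.
\end{proof}

The next lemma is due to Lascar \cite{La}. We include a proof because it is
usually stated for superstable theories.

\begin{Lemma}\label{lascar}
Suppose $\U(b/F)=\gamma+\omega^\beta$, where $\gamma=\omega^\beta\cdot\delta$
for some ordinal $\delta$. Then $\stp(b/F)$ is orthogonal to every type of
U-rank less than $\omega^\beta$, and is nonorthogonal to a type of U-rank
$\omega^\beta$.
\end{Lemma}

\begin{proof}
The first assertion follows from $\U(b/E)\le\U(b/Ec)\oplus\U(c/E)$. For the
second, choose an algebraically closed $B\supseteq F$ with $\U(b/B)=\gamma$ and
an element $c$ of $\Cb(b/B)$ with $b\dep{F}c$. Call $E\supseteq F$
{\em admissible\/} if $b\ind{B}E$. For such an $E$, the element $c$ is definable
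over a finite Morley sequence $\bar b$ in $\stp(b/BE)$, say of length $m$.
Writing $\xi^{(m)}$ for the natural sum of $m$ copies of $\xi$, we get
\[\gamma^{(m)}+\U(c/E)\le\U(\bar b/Ec)+\U(c/E)\le\U(\bar b/E)\le\U(b/E)^{(m)}.\]
So $\U(c/E)<\infty$. If $b\dep{F}E$, then $\U(b/E)=\gamma+\epsilon$ with
$\epsilon<\omega^\beta$, and so $\U(c/E)\le\epsilon^{(m)}<\omega^\beta$.

Among the admissible $E$ with $b\ind{F}E$, choose one minimizing $\U(c/E)$.
Then $b\dep{E}c$. Any forking extension of $\tp(c/E)$ is conjugate to some
$\tp(c/E')$ with $E'\ind{Ec}bB$. This $E'$ is admissible, so $b\dep{F}E'$ by
minimality, and hence $\U(c/E')<\omega^\beta$. Thus
$\U(c/E)\le\omega^\beta$, and equality holds by the first assertion.
\end{proof}

\section{Witnessing groups}\label{groups}

Besides the basic theory of generic types and the chain conditions \cite{Po},
we need three facts that hold in every stable theory (see \cite{Hr2},
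\cite[Sections 1.6 and 7.4]{Pi} and \cite{Po}).
\begin{itemize}
\item[(G1)] Let $q\in S(D)$ be stationary and internal to a set $R$ that is
type-definable over $D$. The permutations of $q(\C)$ induced by automorphisms
fixing $D\cup R$ form a type-definable group, with a definable action. The
action is transitive if all realizations of $q$ have the same type over
$D\cup R$.
\item[(G2)] If the generic type of a connected type-definable group $K$ is
nonorthogonal to a stationary type $s$, then $K/N$ is $s$-internal for some
proper, relatively definable, normal subgroup $N$.
\item[(G3)] Every type-definable group is an intersection of definable
subgroups of a definable group.
\end{itemize}

\begin{Proposition}\label{group}
Suppose that $p$ is nonorthogonal to some thin set. Then there is a directed
abelian witness whose intersection $H$ has
$\U(H)=\omega^\alpha\cdot k\le\U(p)$ and has generic type foreign to $\Rinfty$.
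Moreover:
\begin{enumerate}
\item every proper type-definable subgroup of $H$ has U-rank less than
$\omega^\alpha$;
\item if $p$ is regular, then $k=1$ and the generic type of $H$ is the image of
a nonforking extension of $p$ under a definable function.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $B$ be thin with $p\not\perp B$. By (F3), $p\not\perp\sigma p$ for some
automorphism $\sigma$ with $\sigma A\ind{B}A$. Adding $\sigma A$ to $B$ keeps
$B$ thin, so assume $\sigma A\subseteq B$. Let $D=\acl(AB)$ and let $R$ be the
set of realizations of $\sigma p$.

\medskip\noindent{\bf Claim 1.} Every realization $a$ of $p|D$ is independent
from $R$ over $D$.

\medskip
Let $c_0,\dots,c_m\in R$. As $\sigma p$ is critical, each $\tp(c_i/ABc_{<i})$
either does not fork over $\sigma A$ or is finitely based. So there is a finite
$e\subseteq A$ with $c_i\ind{Bec_{<i}}A$ for all $i$. Then
$c_0\dots c_m\ind{Be}A$, and Lemma~\ref{thin} proves the Claim.

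\medskip
By (F5) there is $d\in\dcl(Da)\setminus D$ such that $q=\tp(d/D)$ is
$R$-internal. Choose $d$ so as to minimize $\U(q)$. Let $\alpha$ be the last
exponent in the Cantor normal form of $\U(q)$. By Lemma~\ref{lascar}, $q$ is
nonorthogonal to a stationary type of rank $\omega^\alpha$. Let $\Sigma$ be the
family of its conjugates over $D$. The members of $\Sigma$ are regular and
nonorthogonal to $p$, so they are foreign to $\Rinfty$ by (F4) and
Lemma~\ref{thin}. Using (F5) again, replace $d$ by an element of
$\dcl(Dd)\setminus D$ whose type is $\Sigma$-internal. This preserves
$R$-internality and hence, by minimality, the rank. Since $\Sigma$-internal
types have rank less than $\omega^{\alpha+1}$, we have
$\U(q)=\omega^\alpha\cdot n\le\U(p)$ for some $0<n<\omega$.

If $n>1$, then $q$ has a stationary forking extension $q'$ of rank
$\omega^\alpha$. It is $\Sigma$-internal and orthogonal to all types of smaller
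rank, so it is nonorthogonal to a member of $\Sigma$, and therefore to $p$. But
$q'$ is the image of a forking extension of $p$. Thus $n=1$ if $p$ is regular.

By Claim~1 and (G1), a type-definable group $G$ acts faithfully and
transitively on $q(\C)$. In particular $\U(G)\ge\omega^\alpha$. By the chain
condition, some finite tuple $\bar x$ from $q(\C)$ has trivial stabilizer, so
$g\in\dcl(D,\bar x,g\bar x)$ for each $g\in G$. Hence $G$ is $\Sigma$-internal
and $\U(G)<\omega^{\alpha+1}$.

Among the connected type-definable subgroups of $G$ of rank at least
$\omega^\alpha$, choose $H$ of least rank. Then $H$ satisfies (1). Work over a
model $M\supseteq D\bar x$ over which $H$ is defined.

\medskip\noindent{\bf Claim 2.} The generic type of $H$ has rank
$\omega^\alpha\cdot k$ for some $0<k<\omega$, and it is foreign to $\Rinfty$.

\medskip
Suppose it were nonorthogonal to a type of rank less than $\omega^\alpha$. Then
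(G2) and (1) would give $N$ with $\U(H)\le\U(N)\oplus\U(H/N)<\omega^\alpha$,
which is false. So its rank has the stated form by Lemma~\ref{lascar}.

Let $h$ be generic over $M$. If $\tp(h/M)$ is not foreign to $\Rinfty$, there is
$h'\in\dcl(Mh)\setminus M$ such that $s=\tp(h'/M)$ contains a superstable
formula. Then $s$ is orthogonal to the members of $\Sigma$. It is also
orthogonal to their forking extensions, because $\tp(h/M)$ is. So $s$ is
orthogonal to the $\Sigma$-internal type $\tp(h/M)$, which is absurd.

\medskip\noindent{\bf Claim 3.} $H$ is abelian.

\medskip
We use the argument of Reineke \cite{Re}, as in \cite{BL}. Suppose that the
center $Z$ is proper. Let $g\in H\setminus Z$ and let $h$ be generic over $Mg$.
By (1), the centralizer of $g$ has rank less than $\omega^\alpha$, so
$\U(h/Mgg^h)<\omega^\alpha$. Lascar's inequality gives
$\U(g^h/Mg)=\omega^\alpha\cdot k$, so $g^h$ is generic over $Mg$. As the
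generic type is unique, any two noncentral elements are conjugate.

Thus all nonidentity elements of the infinite group $H/Z$ are conjugate. This
group has no involution, since otherwise it would have exponent two and be
abelian. In $H/Z$ choose $u\ne1$, then $v$ with $u^v=u^{-1}$, and then $w$ with
$v^w=v^2$. Since $u$ commutes with $v^2$ but not with $v$, the centralizers of
$v,v^w,v^{w^2},\dots$ increase strictly. This contradicts stability.

\medskip
Some $x\in\bar x$ is moved by $H$, and its stabilizer $S$ has rank less than
$\omega^\alpha$. If $h$ is generic in $H$ over $M$, then $hS$ and $hx$ are
interdefinable over $M$ and have rank $\omega^\alpha\cdot k$. So $k\le n$, and
if $n=1$ then $hx$ realizes $q|M$. Replace $H$ by $H/S$. This preserves (1) and
Claims 2 and 3, and it gives (2).

By (G3), $H$ is an intersection of definable subgroups of a definable group
$K$. The center of the centralizer of $H$ in $K$ is definable, is abelian, and
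contains $H$. So $H$ is the intersection of a directed family $\{H_i:i\in I\}$
of definable subgroups of a definable abelian group. Suppose that, for some
$i$, every $H_j\subseteq H_i$ has finite index in $H_i$. Then $H$ is the
connected component of $H_i$, so every type in $H_i$ has rank at most $\U(H)$.
The formula defining $H_i$ is then superstable, contradicting Claim~2.
\end{proof}

\section{Chains and depth}\label{depth}

In this section we assume that {\em $T$ has NDOP and $p$ is orthogonal to every
thin set.} The same then holds of each conjugate $\sigma p$, with thinness
taken for $\sigma A$. The letter $M$ denotes an a-saturated model.

\begin{Definition}
A {\em pair over $M$\/} consists of sets $N^0,N^1\supseteq M$ with
$N^0\ind{M}N^1$. Pairs are ordered by inclusion in each coordinate. The pair
{\em settles\/} a set $X$ if $X\ind{N^0N^1}L^0L^1$ for every larger pair
$(L^0,L^1)$.
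\end{Definition}

By local character, every pair extends to one that settles a given $X$, and all
larger pairs then settle $X$ as well. Every pair also extends to a pair of
a-saturated models.

\begin{Lemma}\label{settle}
If a pair $(N^0,N^1)$ of a-saturated models settles $X$, then $X$ is contained
in an a-prime model over $N^0N^1$.
\end{Lemma}

\begin{proof}
If $Z\ind{N^0}N^1$, then $(N^0Z,N^1)$ is a pair, so $Z\ind{N^0}N^1X$. Thus
$N^1\dm{N^0}N^1X$. Let $Q$ be a-prime over $N^0N^1X$ and let $P\subseteq Q$ be
a-prime over $N^0N^1$. By (F1), $P\dm{N^0}Q$, so $\tp(Q/P)\perp N^0$ by (F2).
Symmetrically $\tp(Q/P)\perp N^1$, and NDOP gives $Q=P$.
\end{proof}

The next lemma is the central point. If no initial part of $A$ dominates $A$,
then we can distribute $A$ between the two sides of a pair in such a way that
both sides remain thin.

\begin{Lemma}\label{dominate}
Let $\theta$ be an infinite regular cardinal and let
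$\langle B_i:i<\theta\rangle$ be an increasing chain of sets containing $M$,
with $A\subseteq\acl(\bigcup_iB_i)$. Then $B_i\dm{M}B_iA$ for some $i<\theta$.
\end{Lemma}

\begin{proof}
Suppose not. We may assume that each $B_i$ is algebraically closed, so that
$A\subseteq B=\bigcup_iB_i$. Call a pair $(L^0,L^1)$ over $M$ {\em bounded\/} if
$L^0L^1\ind{B_i}B$ for some $i<\theta$. We build an increasing chain of bounded
pairs in $\theta$ stages, starting from $(M,M)$.

At stage $\xi$, let $(L^0,L^1)$ be the union of the pairs built so far. It is
bounded because $\theta$ is regular. Let $i=i_\xi\ge\xi$ witness this. Extend
$(L^0,L^1)$ to a pair $(N^0_\xi,N^1_\xi)$ that settles $B_i$. Moving it by an
automorphism over $L^0L^1B_i$, we may assume that $N^0_\xi N^1_\xi\ind{B_i}B$.

By our supposition there is an element $d_\xi$ with $d_\xi\ind{M}B_i$ and
$d_\xi\dep{M}B_iA$. Choose $j\ge i$ with $d_\xi\dep{M}B_i\cup(A\cap B_j)$, and
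move $d_\xi$ over $B_j$ so that $d_\xi\ind{B_j}BN^0_\xi N^1_\xi$. Then
$N^0_\xi N^1_\xi\ind{B_i}Bd_\xi$, and therefore
\[d_\xi\ind{M}N^0_\xi N^1_\xi,\qquad d_\xi\dep{M}B_{i_\xi}A,\qquad
d_\xi N^0_\xi N^1_\xi\ind{B_j}B.\]
End the stage by adding $d_\xi$ to side $0$ if $\xi$ is even and to side $1$ if
$\xi$ is odd. The result is a bounded pair.

Extend the union of the chain to a pair $(N^0,N^1)$ of a-saturated models. It
settles every $B_i$, and hence it settles $A$. By Lemma~\ref{settle} and NDOP,
$p$ is nonorthogonal to one of the two sides, say to $N^0$. So $N^0$ is not
thin, and $A\subseteq\acl(N^0e)$ for some finite $e\subseteq A$.

Choose an odd $\xi$ with $e\subseteq B_{i_\xi}$. From $N^1_\xi d_\xi\ind{M}N^0$
and $d_\xi\ind{M}N^1_\xi$ we get $d_\xi\ind{M}N^0N^1_\xi$. Since
$(N^0_\xi,N^1_\xi)$ settles $B_{i_\xi}$, we also have
$B_{i_\xi}\ind{N^0N^1_\xi}d_\xi$. Hence $d_\xi\ind{M}N^0B_{i_\xi}$. But
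$A\subseteq\acl(N^0B_{i_\xi})$, so this contradicts $d_\xi\dep{M}B_{i_\xi}A$.
\end{proof}

Domination over a set does not give orthogonality. The next two lemmas carry
it over to models, at the price of replacing $A$ by a conjugate.

\begin{Lemma}\label{move}
Let $N\supseteq M$ be a-saturated and let $E\subseteq A\cap N$. Suppose that
$ME$ is thin and $E\dm{M}A$. Then there is an automorphism $\tau$ fixing $ME$
such that $\tau A\not\subseteq N$ and $\tp(\tau A/N)\perp M$.
\end{Lemma}

\begin{proof}
We first obtain the conclusion for larger models $K\subseteq P$, and then copy
the relevant parts of these into $M\subseteq N$.

Moving $A$ over $ME$, assume that $A\ind{ME}N$. Then $N$ is thin. By local
character there is an a-saturated $K\supseteq M$ with $K\ind{M}N$ such that
$A\ind{KN}K'$ whenever $K'\supseteq K$ and $K'\ind{M}N$. It follows that
$N\dm{K}NA$. Also $K\ind{M}A$, because $E\dm{M}A$, so $K$ is thin. Let $Q$ be
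a-prime over $KNA$ and let $P\subseteq Q$ be a-prime over $KN$. By (F1) and
(F2), $\tp(A/P)\perp K$. As $p$ is orthogonal to both $K$ and $N$, NDOP gives
$A\not\subseteq P$.

Since $P$ is a-atomic over $KN$, there are small sets $P_0\subseteq P$,
$K_0\subseteq K$, $N_0\subseteq N$ and $M_0\subseteq M$ with
\[A\ind{P_0}P,\qquad \stp(P_0/K_0N_0)\vdash\tp(P_0/KN),\qquad AN_0\ind{M_0}M.\]
Add $M_0$ to $K_0$, add $M_0E$ to $N_0$, and then add $K_0N_0$ to $P_0$. The
displayed conditions persist. Now $N_0\ind{M_0}K$, and the middle condition
gives $P_0\ind{K_0}K$. Both parts of (F1) then give $N_0\dm{K_0}P_0$.
Furthermore $\stp(A/P_0)$ is nonalgebraic and orthogonal to $K_0$.

There is an automorphism $\sigma$ fixing $\acl(N_0)$ such that
\[\sigma K_0\subseteq M,\qquad\sigma P_0\subseteq N,\qquad
\sigma A\ind{\sigma P_0}N.\]
Indeed, any realization of $\stp(K_0/M_0)$ in $M$ is independent from $N_0$ over
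$M_0$, and so it realizes $\stp(K_0/N_0)$. The other two conditions are arranged
by the a-saturation of $N$ and by extension.

As $N_0\ind{\sigma K_0}M$, domination gives $\sigma P_0\ind{\sigma K_0}M$. By
(F3), $\tp(\sigma A/N)$ is orthogonal to $M$, and it is not algebraic. Finally
$E\dm{M_0}A$ by (F1), so $E\dm{M_0}\sigma A$, and hence $\sigma A\ind{M_0}M$.
Thus $\sigma A$ and $A$ have the same type over $M$. Let $\tau$ fix $M$ and
agree with $\sigma$ on $A$.
\end{proof}

\begin{Lemma}\label{step}
If $M$ is thin for $A$, then there are an element $c\in M[A]\setminus M$, a
model $N=M[c]$, and a conjugate $A^*$ of $A$ such that $N$ is thin for $A^*$ and
$\tp(A^*/N)\perp M$.
\end{Lemma}

\begin{proof}
Choose a Morley sequence $\langle a_i:i<\omega\rangle$ in $p$ inside $M[A]$. Its
definable closure contains $\Cb(p)$, and hence $A$. Lemma~\ref{dominate},
applied to the sets $Ma_{<i}$, gives an element $c\in M[A]$ with $c\dm{M}cA$.
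Since $A\not\subseteq M$, we have $c\notin M$. Let $N=M[c]$. Take a small
$M_0\subseteq M$ with $cA\ind{M_0}M$ and realize $\stp(A/M_0c)$ by
$A'\subseteq N$. By (F1), $c\dm{M_0}cA'$, so $A'\ind{M_0}M$ and $A'$ is conjugate
to $A$ over $M$. In looking for $A^*$ we may therefore assume that
$A\subseteq N$.

Choose $E\subseteq A$ of least cardinality with $A\subseteq\acl(ME)$. As $M$ is
thin, $E$ is infinite. Let $\theta={\rm cf}(|E|)$ and write $E$ as the union of
an increasing chain $\langle E_i:i<\theta\rangle$ of sets of smaller
cardinality. Each $ME_i$ is thin by the minimality of $|E|$. By
Lemma~\ref{dominate}, after discarding an initial segment, $E_0\dm{M}A$.

For $\xi<\theta$ we construct increasing sequences of ordinals
$i_\xi\in[\xi,\theta)$, a-saturated models $N_\xi$, and elementary maps
$f_\xi:ME_{i_\xi}\to N_\xi$ fixing $M$, such that
\[N\dm{M}N_\xi\qquad\mbox{and}\qquad
f_\xi(E_{i_\xi})\not\subseteq N_\eta\ \mbox{ for all }\eta<\xi.\]
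Start with $i_0=0$, $N_0=N$ and the identity map.

Given $\xi>0$, let $N'$ be a-prime over $\bigcup_{\eta<\xi}N_\eta$, let
$E'=\bigcup_{\eta<\xi}E_{i_\eta}$, and extend $\bigcup_{\eta<\xi}f_\eta$ to an
automorphism $\sigma$. Then $N\dm{M}N'$ by (F1), and $ME'$ is thin because $E'$
lies in some $E_i$. Apply Lemma~\ref{move} to $\sigma A$, $\sigma E'$ and $N'$.
It allows us to change $\sigma$, without changing it on $ME'$, so that
$\sigma A\not\subseteq N'$ and $\tp(\sigma A/N')\perp M$. Then
$\sigma E\not\subseteq N'$. Choose $i_\xi$ large enough that
$\sigma E_{i_\xi}\not\subseteq N'$, let $f_\xi$ be the restriction of $\sigma$,
and put $N_\xi=N'[\sigma A]$. By (F2) and (F1), $N\dm{M}N_\xi$.

Extend $\bigcup_\xi f_\xi$ to an automorphism and let $A^*$ be the image of $A$.
Then $A^*\subseteq\bigcup_\xi N_\xi$, so $N\dm{M}NA^*$ and $\tp(A^*/N)\perp M$.
If $e\subseteq A^*$ is finite, then $\acl(Ne)$ lies in some $N_\xi$, whereas
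$A^*$ does not. So $N$ is thin for $A^*$.
\end{proof}

\begin{Proposition}\label{deep}
If $T$ has NDOP and some critical type is orthogonal to every thin set, then $T$
is deep.
\end{Proposition}

\begin{proof}
Let $A_0=A$ and choose an a-saturated $M_0$ independent from $A_0$. It is thin.
Iterating Lemma~\ref{step} gives elements $c_n\in M_n[A_n]\setminus M_n$, models
$M_{n+1}=M_n[c_n]$, and conjugates $A_{n+1}$ of $A$ such that $M_{n+1}$ is thin
for $A_{n+1}$ and $\tp(A_{n+1}/M_{n+1})\perp M_n$. By (F1), $A_{n+1}$ dominates
$c_{n+1}$, and hence $M_{n+2}$, over $M_{n+1}$. So
$\tp(M_{n+2}/M_{n+1})\perp M_n$ by (F2).
\end{proof}

\section{Applications}

\begin{Theorem}\label{main}
For every complete, stable, unsuperstable theory $T$, in a language of any
cardinality, at least one of the following holds.
\begin{enumerate}
\item $T$ has DOP.
\item $T$ has NDOP and is deep.
\item There is a directed abelian witness to unsuperstability
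(Definition~\ref{witness}) whose intersection has U-rank $\rho(T)$ and has
generic type foreign to $\Rinfty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Assume that (1) and (2) fail. By Lemma~\ref{exist} there is a critical type of
rank $\rho(T)$, and by Proposition~\ref{deep} it is nonorthogonal to a thin set.
Proposition~\ref{group} gives a witness $\{H_i:i\in I\}$ whose intersection $H$
has generic type foreign to $\Rinfty$ and $\U(H)\le\rho(T)$.

For the reverse inequality, let $M$ be a model over which all the groups are
defined, let $g$ be generic over $M$ in the ambient group, and let
$B=M\cup\{g+H_i:i\in I\}$. Then $\U(g/B)\le\U(H)$. Any finite subset of $B$ is
definable over $M\cup\{g+H_i\}$ for some $i$, and $g+H_j$ is not algebraic over
this set when $[H_i:H_j]$ is infinite. So $\tp(g/B)$ is not finitely based, and
$\rho(T)\le\U(H)$.
\end{proof}

Following \cite{LS2}, call a type {\em $\Rinfty$-minimal\/} if it contains no
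superstable formula but each of its forking extensions does.

\begin{Corollary}
Suppose that $T$ has NDOP and is shallow. If $T$ is one-based or countable, then
there is a directed abelian witness whose intersection has U-rank
$\omega^\alpha$, so that its generic type is regular, and this type is foreign
to $\Rinfty$. If $T$ is countable, the witness can be taken to be an
$\omega$-sequence and the generic type to be $\Rinfty$-minimal.
\end{Corollary}

\begin{proof}
By Proposition~\ref{deep}, Proposition~\ref{group} applies to every critical
type. If $T$ is one-based, a stationary type of rank $\omega^\alpha$ in $H$ is
a translate of the generic type of a connected subgroup
\cite[Section~4.4]{Pi}. So $\U(H)=\omega^\alpha$ by Proposition~\ref{group}(1).

Let $T$ be countable. By \cite[Proposition~3.6 and Lemma~4.2]{LS2}, there is an
a-isolated, regular, $\Rinfty$-minimal type $\tp(a/N)$, where $N$ is the union of
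an $\omega$-chain of a-saturated models $M_n$. It is not finitely based, since
$a\ind{M_n}N$ would imply $a\in M_n$ by (F1). Restrict it to a small subset of
its canonical base over which it does not fork. The restriction is still
$\Rinfty$-minimal by \cite[Lemma~2.2]{LS2}, so it is critical. Now apply
Proposition~\ref{group}(2). The generic type of $H$ is $\Rinfty$-minimal by
\cite[Lemma~2.11]{LS2}. As $H$ is the stabilizer of that type, it is defined by
countably many formulas, so countably many of the $H_i$ suffice.
\end{proof}

We close with the two examples mentioned in the Introduction. The first shows
that directed families cannot be replaced by $\omega$-sequences if the generic
type is to be regular, even for modules.

\begin{Example}\label{module}
{\em There is a shallow, stable, unsuperstable theory with NDOP, of cardinality
$\aleph_1$, in which no connected group defined by countably many formulas has
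a regular generic type.}

Let $\Lambda$ be the free Boolean ring with unit on $\aleph_1$ generators, and
let $T$ be the theory of a free $\Lambda$-module of infinite rank. It is
unsuperstable. Like every theory of modules, it is stable and has no
nonalgebraic type orthogonal to $\emptyset$, so it has NDOP and is shallow.
Since Boolean rings are von Neumann regular, modules over them eliminate
quantifiers, and here $N\prec N\oplus F$ for every model $N$ and every module
$F$ (see \cite{Pr}). For a real tuple $\bar x$, $\Cb(\bar x/M)$ is
interdefinable with the set of linear combinations of $\bar x$ that lie in $M$.
Hence every imaginary is interalgebraic with a real tuple.

Suppose that $H$ is a connected group, defined over a model $M$ by countably
many formulas, with regular generic type $\tp(g/M)$. Let $\bar x$ be a real
tuple interalgebraic with $g$. The definition of $H$ and this interalgebraicity
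use only scalars from a subring $\Lambda_0$ generated by countably many of the
generators. Let $b$ be another generator. The tuples $b\bar x$ and $(1-b)\bar x$
are independent over $M$, so exactly one of them lies in $M$. By symmetry,
assume that $(1-b)\bar x$ does.

Let $F_0=(\Lambda_0\bar x+M)/M$ and $F=(1-b)\Lambda\otimes_{\Lambda_0}F_0$. As
$(1-b)\Lambda$ is free over $\Lambda_0$, with $1-b$ in a basis, $F_0$ embeds in
$F$. Let $\bar y$ be the image of $\bar x$ in a copy of $F$ that meets
$\Lambda\bar x+M$ trivially. Then $\bar x'=\bar x+\bar y$ satisfies the same
$\Lambda_0$-linear equations over $M$ as $\bar x$, so it is interalgebraic with
some $g'\in H$. Since $b\bar x'=b\bar x$, we have $g'\dep{M}g$. A nongeneric type
of $H$ is a translate of a forking extension of the generic type, so regularity
forces $g'$ to be generic. But neither $b\bar x'$ nor $(1-b)\bar x'$ lies in
$M$, so $\tp(g'/M)$ has weight at least two. This is a contradiction.
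\end{Example}

A theory has {\em NDIDIP\/} if, for every $\omega$-chain of a-saturated models
$M_n$, each nonalgebraic type over an a-prime model over $\bigcup_nM_n$ is
nonorthogonal to some $M_n$. The second example shows that countability cannot
be dropped from \cite[Corollary~1.12]{LS1}.

\begin{Example}\label{didip}
{\em There is a shallow, stable theory with NDOP, of cardinality
$2^{\aleph_0}$, in which NDIDIP fails.}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. The sorts are $G$, $X$
and $V_i$ for $i\in\omega$. The axioms say that $G$ and the $V_i$ are vector
spaces over $\mathbb F_2$, that $D_i\subseteq V_i$ is an infinite linearly
independent set, and that $\pi_i:G\to V_i$ are linear maps, any finitely many of
which are jointly surjective. Put $\Omega=\prod_iV_i$ and
$\pi=(\pi_i)_i:G\to\Omega$.

Let $\Gamma$ be the free group on the triples $(S,g,h)$ with
$S\subseteq\omega$, $S\notin\mathcal U$ and $g,h\in G$. It acts on $\Omega$
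coordinatewise: $(S,g,h)$ acts on $V_i$ by transposing $\pi_i(g)$ and
$\pi_i(h)$ if $i\in S$ or if neither lies in $D_i$, and acts trivially on $V_i$
otherwise. The remaining axioms say that $\Gamma$ acts freely on $X\ne\emptyset$
and that $\lambda=(\lambda_i)_i:X\to\Omega$ is equivariant. The language has
symbols for the $\lambda_i$ and, for each $S$, two functions $G^2\times X\to X$
for the generators and their inverses. In an $\aleph_1$-saturated model $\pi$ is
onto, so $u,v\in\Omega$ lie in the same orbit exactly when
\[\{i:u_i=v_i\ \mbox{ or }\ u_i,v_i\notin D_i\}\in\mathcal U.\tag{$*$}\]

{\em Types.} Call a substructure $B$ {\em closed\/} if it contains the summands
of any sum of distinct elements of $D_i$ lying in $B$, and contains the entries
$g,h$ of any reduced word carrying a point of $X(B)$ into $X(B)$. Elementary
submodels are closed, as is the substructure of zero vectors. Let $B$ be closed
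and let $u\in\Omega(B)$. Consider elements of the following kinds:
\begin{enumerate}
\item[(a)] $d\in D_i\setminus B$;
\item[(b)] $v\in V_i$ outside the span of $V_i(B)\cup D_i$;
\item[(c)] $g\in G\setminus B$ with $\pi(g)=u$;
\item[(d)] $x\in X\setminus\Gamma\cdot X(B)$ with $\lambda(x)=u$.
\end{enumerate}
Each generates with $B$ a closed substructure whose isomorphism type over $B$ is
determined. Each kind is realized in a sufficiently saturated model. For (d),
note that a word $w$ can be chosen to give finitely many coordinates of
$\lambda(wy)$ any prescribed values, and can then be made arbitrarily long using
letters $(S,g,g)$. Any element is reached from $B$ in countably many such steps.
By back and forth, isomorphisms of closed substructures are elementary. So the
theory is complete, and counting types shows that it is stable. The kernels of
the maps $(\pi_0,\dots,\pi_n)$ show that it is unsuperstable.

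Over a model, call the types (a), (b), (c) with $u=0$, and (d) {\em basic}, and
write $p_u$ for (d). Their descriptions define invariant global types, so the
first three do not fork over $\emptyset$, and $p_u$ does not fork over $u$. If
$M\subsetneq N$ are a-saturated, then $N$ realizes a basic type over $M$, and it
realizes one of the first three unless $G$ and all the $V_i$ are the same in $M$
and $N$. In particular, every nonalgebraic type over $M$ is nonorthogonal to a
basic type over $M$.

{\em Shallowness.} If $\tp(M_2/M_1)\perp M_0$, then $\Omega(M_2)=\Omega(M_1)$.
So every nonalgebraic type over $M_2$ is nonorthogonal to $M_1$.

{\em NDOP.} Let $M\subseteq N^0,N^1$ be a-saturated with $N^0\ind{M}N^1$, and let
$P$ be a-prime over $N^0N^1$. Recall that $\tp(N^0/N^1)$ is finitely satisfiable
in $M$. So if $v^j\in V_i(N^j)$ and $v^0+v^1$ lies in the span of $D_i$, then so
do $v^0+m$ and $m+v^1$ for some $m\in M$. Likewise, an orbit in $X$ that meets
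both $N^0$ and $N^1$ meets $M$. Hence $N^0N^1$ generates a closed substructure
with no new elements of $D_i$. Any other element of $D_i$ is independent from
$N^0N^1$, so $D_i(P)=D_i(N^0)\cup D_i(N^1)$ by (F1).

Let $\tp(c/P)$ be nonalgebraic and orthogonal to $\emptyset$. Then $P[c]$
realizes $p_u$ for some $u\in\Omega(P)$, and hence realizes $p_v$ for every
$v\in\Omega(P)$ in the orbit of $u$. One of the conditions $u_i\in D_i(N^0)$,
$u_i\in D_i(N^1)$ and $u_i\notin D_i$ holds for $\mathcal U$-almost all $i$. By
$(*)$ we can take $v$ in some $\Omega(N^j)$, and then $\tp(c/P)\not\perp N^j$.

{\em Failure of NDIDIP.} Take a chain of a-saturated models with
$u_n\in D_n(M_{n+1})\setminus M_n$, and let $u=(u_n)_n$. Fix $n$ and let $v$ be an
independent conjugate of $u$ over $M_n$. Then $u_i\ne v_i$ for $i\ge n$, so $u$
and $v$ lie in different orbits. Realizations of $p_u$ and $p_v$ over any model
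containing $u,v$ therefore lie in different orbits, and their joint type is
unique. Thus $p_u\perp p_v$. By (F3), $p_u\perp M_n$ for every $n$, although
$p_u$ is based on $\bigcup_nM_n$.
\end{Example}

\end{document}
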